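# Optimal levels for smooth higher preferential structures

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and motivation

Throughout, $U$ is a set, $\mathcal Y\subseteq\mathcal P(U)$, and $\mu:\mathcal Y\to\mathcal P(U)$. No closure property of the domain $\mathcal Y$ is assumed unless it is stated.

### 1.1 Context

In a preferential structure, arrows attack points. Gabbay and Schlechta ([GS08b], [GS08f, Chapter 6]) also let arrows attack arrows, and so obtain a semantics for cumulative logics in the sense of [Gab85]. The *level* of such a structure is the greatest depth of its attacks.

They introduce two versions of smoothness. *Total* smoothness asks that whatever is attacked in $X$ is also attacked from $\mu(X)$. *Essential* smoothness asks this only of the attacks needed to determine $\mu(X)$.

Their main technical result, [GS08f, Lemma 6.4.1 and Proposition 6.4.2], represents the functions satisfying $(\mu\subseteq)$ and $(\mu\subseteq\supseteq)$ by essentially smooth structures of level 3. (Empty values of $\mu$ need a proviso, see Remark 2.2.) They also give a function on three elements with no totally smooth representation of level 2. They leave two questions open:

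1. Is level 3 necessary for essential smoothness?
2. Do totally smooth structures of level 3, or of some higher level, always suffice?

We know of no later answer to either question. Cumulativity has other representations, see [KLM90], [BH11], [Leh21], [KMS26]. These use relations between sets of models or alternatives, and say nothing about levels.

### 1.2 Overview

Both answers are negative, and we determine the exact levels.

1. Level 2 suffices for essential smoothness, and this is optimal (Proposition 3.2, Fact 3.3).
2. For every $n$ and every domain, a condition $(H_n)$ characterizes totally smooth representability at level $n$ (Proposition 4.2). The case $n=1$ is the characterization of smooth structures by $(HU,u)$ in [GS08f, Section 4.2.2.3].
3. If the sets in the domain have at most $m$ elements, level $2m-3$ suffices for total smoothness, and this is optimal. On an infinite set, no level suffices in general (Propositions 4.3 and 4.5).
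4. For $n\ge2$, $(H_n)$ cannot be replaced by conditions of bounded size, even when the domain is a power set (Proposition 4.7).

The following table gives the least level which suffices for all cumulative functions, in the sense of Definition 2.1. Here $m\ge3$, and "none" means that no level suffices. All lower bounds hold already for $\mathcal Y=\mathcal P(U)$.

| Smoothness | Sets in the domain | Copies of points and arrows | Copies of arrows only | No copies |
|---|---|---|---|---|
| essential | at most $m$ elements | $2$ | $3$ | $2m-3$ |
| essential | arbitrary | $2$ | $3$ | none |
| total | at most $m$ elements | $2m-3$ | $2m-3$ | $2m-3$ |
| total | arbitrary | none | none | none |

Sections 2 to 4 are algebraic. Section 5 translates the results to propositional logic.

## 2 Basic definitions and results

We write $S+y$ for $S\cup\{y\}$, and set
$$\mathcal Y_S:=\{Y\in\mathcal Y:S\subseteq Y\},\qquad K:=\bigcup\{\mu(X):X\in\mathcal Y\}.$$

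**Definition 2.1.** Consider the following conditions, for all $X,Y\in\mathcal Y$:

- $(\mu\subseteq)$: $\mu(X)\subseteq X$.
- $(\mu CUM)$: $\mu(X)\subseteq Y\subseteq X\Rightarrow\mu(X)=\mu(Y)$.
- $(\mu\subseteq\supseteq)$: $\mu(X)\subseteq Y,\ \mu(Y)\subseteq X\Rightarrow\mu(X)=\mu(Y)$.
- $(\mu\emptyset)$: $\mu(Y)=\emptyset\Rightarrow Y=\emptyset$.
- $(\mu\emptyset')$: $\mu(Y)=\emptyset\Rightarrow Y\cap K=\emptyset$.

We call $\mu$ *cumulative* iff it satisfies $(\mu\subseteq)$, $(\mu\subseteq\supseteq)$, and $(\mu\emptyset')$.

Given $(\mu\subseteq)$, the condition $(\mu\subseteq\supseteq)$ implies $(\mu CUM)$. The converse holds if $\mathcal Y$ is closed under finite intersections: compare $X$ and $Y$ with $X\cap Y$.

The next two definitions are those of [GS08f, Section 6.1], in a notation which treats points and arrows alike.

**Definition 2.2.**

(1) A *structure* $\mathcal X$ consists of *points* $\langle x,i\rangle$, called copies of $x\in U$, and of *arrows* $\alpha:y\to t$. Here $y\in U$ is the *origin* of $\alpha$, and $t$ is the point or arrow which $\alpha$ *attacks*. Points and arrows are called *objects*.

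(2) Points have level 0. An arrow attacking an object of level $k$ has level $k+1$. The structure has *level $n$* iff every object has level at most $n$. All structures have some finite level.

(3) $\mathcal X$ has *no copies of points* iff every $x$ has at most one copy. It has *no copies* iff, in addition, distinct arrows attacking the same object have distinct origins.

(4) The *support* is defined by $S(\langle x,i\rangle):=\{x\}$, and $S(\alpha):=S(t)+y$ for $\alpha:y\to t$. An object $t$ is *in* $X$ iff $S(t)\subseteq X$.

(5) By downward induction on the level, $t$ is *valid in* $X$ iff $t$ is in $X$ and no arrow attacking $t$ is valid in $X$.

(6) $\mu_{\mathcal X}(X)$ is the set of those $x$ which have a copy valid in $X$. The structure *represents* $\mu$ iff $\mu_{\mathcal X}(X)=\mu(X)$ for all $X\in\mathcal Y$.

One may also take a copy of $y$ as the origin of an arrow. The index of that copy never matters, so we omit it. In our constructions, every origin has a copy.

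**Definition 2.3.** Let $M\subseteq X$.

(1) An arrow $\alpha$ is *$M$-strong in $X$* iff it is in $X$, its origin is in $M$, and every arrow in $X$ which attacks $\alpha$ is attacked by an arrow $M$-strong in $X$. (These are the "valid $M\Rightarrow X$ arrows" of [GS08f].)

(2) $M\sqsubseteq X$ iff:

- (E1) Every copy of every $x\in X-M$ is attacked by an arrow $M$-strong in $X$.
- (E2) Every $x\in M$ has a copy $t$ such that every arrow in $X$ attacking $t$ is attacked by an arrow $M$-strong in $X$.

(3) $\mathcal X$ is *essentially smooth* iff $\mu_{\mathcal X}(X)\sqsubseteq X$ for all $X\in\mathcal Y$.

(4) $\mathcal X$ is *totally smooth* iff for all $X\in\mathcal Y$ and all objects $t$:

- (T1) If $t$ is attacked by an arrow in $X$, then it is attacked by an arrow with origin in $\mu_{\mathcal X}(X)$.
- (T2) If $t$ is attacked by an arrow valid in $X$, then it is attacked by an arrow valid in $X$ with origin in $\mu_{\mathcal X}(X)$.

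Most of the following Fact is contained in [GS08f, Sections 6.1 and 6.3]. We include the short proofs.

**Fact 2.1.**

(1) An arrow $M$-strong in $X$ is valid in $X$. If $M\sqsubseteq X$, then $M=\mu_{\mathcal X}(X)$.

(2) Totally smooth structures are essentially smooth.

(3) If an essentially smooth structure represents $\mu$, then $\mu$ is cumulative.

(4) Let a totally smooth structure represent $\mu$, and let $\mu(X)=\mu(Y)$. Then an object which is in both $X$ and $Y$ is valid in $X$ iff it is valid in $Y$.

**Proof.**

(1) By downward induction, every attacker in $X$ of a strong arrow is attacked by a valid arrow, and so is not valid. The second statement now follows from (E1) and (E2).

(2) Set $M:=\mu_{\mathcal X}(X)$. We show by downward induction: if $t$ is valid in $X$, every attacker $\beta$ of $t$ in $X$ is attacked by an $M$-strong arrow. As $\beta$ is not valid, (T2) gives a valid attacker $\gamma$ of $\beta$ with origin in $M$. By the induction hypothesis for $\gamma$, it is $M$-strong.

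This gives (E2). It also shows that valid arrows with origin in $M$ are $M$-strong, so (T2) gives (E1).

(3) $(\mu\subseteq)$ is trivial. If $\mu(Y)=\emptyset$, no arrow is $\mu(Y)$-strong. By (E1), the elements of $Y$ then have no copies, so $Y\cap K=\emptyset$.

Let $\mu(X)\subseteq Y$, $\mu(Y)\subseteq X$, and suppose $x\in\mu(X)-\mu(Y)$. Take the copy of $x$ given by (E2) for $X$. By (E1) for $Y$, it is attacked by some $\alpha_1$ which is $\mu(Y)$-strong in $Y$. As $\alpha_1$ is in $X$, it is attacked by some $\alpha_2$ which is $\mu(X)$-strong in $X$. As $\alpha_2$ is in $Y$, it is attacked by some $\alpha_3$ which is $\mu(Y)$-strong in $Y$, and so on. This contradicts finiteness of the level. The other inclusion is symmetrical.

(4) We use downward induction. If $t$ is not valid in $X$, it has an attacker valid in $X$ with origin in $\mu(X)=\mu(Y)$. This attacker is in $Y$, too, and is valid there by the induction hypothesis. The converse is symmetrical. $\Box$

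**Remark 2.2.** The condition $(\mu\emptyset')$ is absent from [GS08f, Proposition 6.4.2], but it is needed. On $\mathcal P(\{a,b\})$, set $\mu(\{a\}):=\emptyset$, and $\mu(X):=X$ otherwise. Then $(\mu\subseteq)$ and $(\mu\subseteq\supseteq)$ hold, and $(\mu\emptyset')$ fails.

If one demands that every element has a copy, $(\mu\emptyset')$ becomes $(\mu\emptyset)$. Our constructions then only need one more point for each $x\notin K$, attacked from all elements of $K$.

Most of our lower bounds come from the following example.

**Example 2.1.** Let $U$ be the disjoint union of nonempty sets $F$ and $G$. Define on $\mathcal P(U)$
$$\mu_{F,G}(X):=\begin{cases}F&\text{if }F\subseteq X,\\ G&\text{if }G\subseteq X\text{ and }F\not\subseteq X,\\ X&\text{otherwise.}\end{cases}$$
If $\mu_{F,G}(X)\subseteq Y\subseteq X$, then $X$ and $Y$ fall under the same case and have the same value. So $(\mu CUM)$ holds. As $(\mu\subseteq)$ and $(\mu\emptyset)$ hold too, $\mu_{F,G}$ is cumulative. For $|F|=2$ and $|G|=1$, this is [GS08f, Example 6.3.1].

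## 3 The essentially smooth case

### 3.1 The representation result

We need an attack which succeeds in a given set $Y$ and fails in a given set $X$. The condition $(\mu\subseteq\supseteq)$ provides one with at most two arrows.

**Definition 3.1.** Let $\mu$ be cumulative, $X,Y\in\mathcal Y$, and $\mu(X)\ne\mu(Y)\ne\emptyset$. An *$(X,Y)$-attack* on an object $t$ consists of the following new arrows.

Case 1, $\mu(Y)\not\subseteq X$. Take $\alpha:y\to t$ with $y\in\mu(Y)-X$.

Case 2, $\mu(Y)\subseteq X$. By $(\mu\subseteq\supseteq)$, there is $z\in\mu(X)-Y$. Take $\alpha:y\to t$ with any $y\in\mu(Y)$, and $\beta:z\to\alpha$.

No further arrow will attack $\alpha$ or $\beta$. We call $\alpha$ the *main arrow*.

**Fact 3.1.** Let $\alpha$ be the main arrow of an $(X,Y)$-attack on $t$.

(1) If $t$ is in $Y$, then $\alpha$ is $\mu(Y)$-strong in $Y$.

(2) If $\alpha$ is in $X$, then it is attacked by an arrow $\mu(X)$-strong in $X$.

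**Proof.** (1) The origin of $\alpha$ is in $\mu(Y)$, and no attacker of $\alpha$ is in $Y$.

(2) We are in Case 2. The arrow $\beta$ is in $X$, has its origin in $\mu(X)$, and is not attacked. $\Box$

**Proposition 3.2.** The following are equivalent:

(1) $\mu$ is cumulative.

(2) $\mu$ is represented by an essentially smooth structure.

(3) $\mu$ is represented by an essentially smooth structure of level 2.

(4) $\mu$ is represented by an essentially smooth structure of level 3 with no copies of points.

**Proof.** Each of (3) and (4) implies (2), and (2) implies (1) by Fact 2.1 (3).

Let $\mu$ be cumulative. By Fact 2.1 (1), it suffices to construct structures in which $\mu(V)\sqsubseteq V$ for all $V\in\mathcal Y$. Note that $x\in K$ and $x\in Y$ imply $\mu(Y)\neq\emptyset$, by $(\mu\emptyset')$.

*(1) $\Rightarrow$ (3).* As in the completeness proof for preferential models in [KLM90], we index copies by sets. The points are the $\langle x,X\rangle$ with $x\in\mu(X)$. For every such point, and every $Y\in\mathcal Y$ with $x\in Y-\mu(Y)$, add an $(X,Y)$-attack on $\langle x,X\rangle$. The structure has level 2.

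(E1): Let $x\in V-\mu(V)$. Every copy $\langle x,X\rangle$ carries an $(X,V)$-attack. Apply Fact 3.1 (1).

(E2): Let $x\in\mu(V)$. Every attacker of $\langle x,V\rangle$ is the main arrow of some $(V,Y)$-attack. Apply Fact 3.1 (2).

*(1) $\Rightarrow$ (4).* Take one point for each $x\in K$. For every $Y\in\mathcal Y$ with $x\in Y-\mu(Y)$, attack this point by a new arrow $\alpha_{x,Y}$ with origin in $\mu(Y)$. For every $X\in\mathcal Y$ with $x\in\mu(X)$, add a $(Y,X)$-attack on $\alpha_{x,Y}$. The structure has level 3.

(E1): Let $x\in K\cap V-\mu(V)$. The attackers of $\alpha_{x,V}$ are main arrows of $(V,X)$-attacks. By Fact 3.1 (2), $\alpha_{x,V}$ is $\mu(V)$-strong in $V$.

(E2): Let $x\in\mu(V)$. Every $\alpha_{x,Y}$ carries a $(Y,V)$-attack. If $\alpha_{x,Y}$ is in $V$, apply Fact 3.1 (1). $\Box$

### 3.2 Lower bounds

**Fact 3.3.** Let $\mu:=\mu_{F,\{g\}}$.

(1) If $|F|\ge2$, then $\mu$ has no representation of level 1, and none of level 2 without copies of points.

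(2) If an essentially smooth structure of level $n$ with no copies represents $\mu$, then $F$ is finite and $n\ge2|F|-1$.

**Proof.**

(1) Take $y\in F$. At level 1, a copy of $y$ valid in $U$ has no attacker, so it is valid in $\{g,y\}$. But $\mu(\{g,y\})=\{g\}$.

At level 2, the only copy of $g$ is attacked by some $\alpha$ valid in $U$, with origin $y$, say. Any attacker of $\alpha$ would be valid in $U$, so there is none. Then $\alpha$ is valid in $\{g,y\}$, again contradicting $\mu(\{g,y\})=\{g\}$.

(2) Let $t_0$ be the copy of $g$. By (E1), it has an attacker $t_1$ which is $F$-strong in $U$. Suppose $t_{2j-1}$ is $F$-strong in $U$ and is attacked from $g$. Let $t_{2j}$ be the unique such attacker, and let $t_{2j+1}$ be an attacker of $t_{2j}$ which is $F$-strong in $U$. As the level is finite, this stops at some $t_{2r-1}$ which is not attacked from $g$.

Suppose some $f\in F$ is not an origin of any of $t_1,t_3,\dots,t_{2r-1}$. Then the whole chain is in $E:=U-\{f\}$, and $\mu(E)=\{g\}$. By (E2), $t_1$ is attacked by an arrow $\{g\}$-strong in $E$, which can only be $t_2$. Hence $t_3$ is attacked by such an arrow, which can only be $t_4$, and so on. Finally $t_{2r-1}$ is attacked from $g$, a contradiction. So $r\ge|F|$. $\Box$

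## 4 The totally smooth case

### 4.1 Introduction

We first show that (T1) costs nothing, so only (T2) has to be arranged in the constructions.

**Lemma 4.1.** Let $\mathcal X$ have level $n$, satisfy (T2), and represent $\mu$. Then $\mathcal X$ extends to a totally smooth structure of level $n$ which represents $\mu$. If $\mathcal X$ has no copies, neither has the extension.

**Proof.** Consider each object $t$ of $\mathcal X$ of level at most $n-2$, and each $y\in K$ from which $t$ is not yet attacked. Add an arrow $\delta:y\to t$, and arrows $z\to\delta$ for all $z\in K$.

Let $X\in\mathcal Y$. If $\mu(X)=\emptyset$, then by (T2) no point is in $X$. So no object is in $X$, and there is nothing to show.

Otherwise, every $\delta$ in $X$ is attacked by a valid arrow with origin in $\mu(X)$. Thus no $\delta$ is valid, and the validity of old objects is unchanged. So $\mu$ is still represented, and (T2) still holds for old objects. Both (T1) and (T2) hold for the new objects.

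It remains to check (T1) for old objects. Those of level at most $n-2$ are attacked from all of $K$. For those of level $n-1$, every attacker in $X$ is valid, so (T2) gives (T1). Those of level $n$ are not attacked. $\Box$

### 4.2 The representation result

Suppose an object with support $S$ is valid in $X$, and at most $k$ levels lie above it. Total smoothness then forces it to be valid in certain other sets. The following hull collects them.

**Definition 4.1.** Assume $(\mu\subseteq)$. For finite $S\subseteq U$ and $X\in\mathcal Y_S$, define $\mathcal H_k(X,S)\subseteq\mathcal Y_S$ by induction on $k$.

Set $\mathcal H_0(X,S):=\mathcal Y_S$. Let $\mathcal H_{k+1}(X,S)$ be the smallest $\mathcal C\subseteq\mathcal Y_S$ with $X\in\mathcal C$ which is closed under the rule

$(R_k)$: if $Y\in\mathcal Y_S$, and $\mathcal H_k(Y,S+y)\cap\mathcal C\ne\emptyset$ for all $y\in\mu(Y)$, then $Y\in\mathcal C$.

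The rule is monotone in $\mathcal C$, so the smallest such family exists. The central condition is

$(H_n)$: if $x\in\mu(X)$ and $Y\in\mathcal H_n(X,\{x\})$, then $x\in\mu(Y)$.

For $S=\{x\}$, the rule $(R_0)$ adds a set $Y\ni x$ as soon as $\mu(Y)\subseteq\bigcup\mathcal C$. So $\bigcup\mathcal H_1(X,\{x\})$ is the hull $H(X,x)$ of [GS08f], and $(H_1)$ is the condition $(HU,u)$ given there. The idea of working with a hull is taken from that case.

**Proposition 4.2.** Let $n\ge1$. Then $\mu$ is represented by a totally smooth structure of level $n$ iff it satisfies $(\mu\subseteq)$ and $(H_n)$.

**Proof.**

*Soundness.* Let such a structure be given. $(\mu\subseteq)$ is trivial. We show by induction on $k$:

> If $t$ has level at least $n-k$ and is valid in $X\in\mathcal Y$, then $t$ is valid in all members of $\mathcal H_k(X,S(t))$.

For $k=0$, $t$ has no attacker, and the statement is clear.

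For the step to $k+1$, set $S:=S(t)$, and let $\mathcal C$ be the family of those $Y\in\mathcal Y_S$ in which $t$ is valid. It suffices to show that $\mathcal C$ is closed under $(R_k)$.

Let $Y\in\mathcal Y_S-\mathcal C$. By (T2), there is $\alpha:y\to t$ valid in $Y$, with $y\in\mu(Y)$. By the induction hypothesis, $\alpha$ is valid in all members of $\mathcal H_k(Y,S+y)$, so $t$ is valid in none of them. Thus the premise of $(R_k)$ fails for $Y$.

Taking $k=n$, and for $t$ a copy of $x$ valid in $X$, we obtain $(H_n)$.

*Completeness.* We show by induction on $k$:

> Let $t$ be an object not yet attacked, $S:=S(t)$, and $X\in\mathcal Y_S$. We can add at most $k$ levels of arrows above $t$ such that:
>
> (a) the members of $\mathcal Y$ in which $t$ is valid are exactly those of $\mathcal H_k(X,S)$;
>
> (b) (T2) holds for $t$ and for the new arrows, with $\mu$ in place of $\mu_{\mathcal X}$.

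For $k=0$, add nothing.

For the step to $k+1$, set $\mathcal C:=\mathcal H_{k+1}(X,S)$. This family is closed under $(R_k)$. So for each $Y\in\mathcal Y_S-\mathcal C$, there is $y\in\mu(Y)$ with $\mathcal H_k(Y,S+y)\cap\mathcal C=\emptyset$. Add a new arrow $\alpha_Y:y\to t$, and apply the induction hypothesis to $\alpha_Y$ and $Y$.

Then $\alpha_Y$ is valid in $Y$, and in no member of $\mathcal C$. So $t$ is valid in all members of $\mathcal C$. In every other $Y\in\mathcal Y_S$, it is attacked by the valid arrow $\alpha_Y$, whose origin is in $\mu(Y)$. This shows (a) and (b).

Now take the points $\langle x,X\rangle$ with $x\in\mu(X)$, and apply the statement to each of them, with $k=n$ and the set $X$. In the resulting structure, $x\in\mu_{\mathcal X}(Y)$ iff $Y\in\mathcal H_n(X,\{x\})$ for some $X$ with $x\in\mu(X)$.

By $(H_n)$, this implies $x\in\mu(Y)$. Conversely, if $x\in\mu(Y)$, take $X:=Y$. So $\mathcal X$ represents $\mu$ and satisfies (T2). Lemma 4.1 completes the proof. $\Box$

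### 4.3 The finite case

**Proposition 4.3.** Let $m\ge2$, and let all members of $\mathcal Y$ have at most $m$ elements. Then every cumulative $\mu$ is represented by a totally smooth structure of level $2m-3$ with no copies.

**Proof.**

**Construction 4.1.** Take one point for each $x\in K$. The arrows above different points are built separately, so fix $x$. Set
$$\mathcal A_k:=\begin{cases}\{Y\in\mathcal Y:x\in\mu(Y)\}&\text{for even }k,\\ \{Y\in\mathcal Y:x\in Y-\mu(Y)\}&\text{for odd }k.\end{cases}$$

Let $t$ be an object of level $k$ already constructed, starting with the point for $x$. For every $Y\in\mathcal A_{k+1}$ with $S(t)\subseteq Y$, choose $y\in\mu(Y)$, and choose it outside $S(t)$ if possible. Here $\mu(Y)\ne\emptyset$ by $(\mu\emptyset')$. Add the arrow $y\to t$. If several $Y$ lead to the same $y$, add it only once. Thus there are no copies.

(1) *The level.* Call an arrow $y\to t$ *idle* iff $y\in S(t)$. An arrow of level 1 is not idle, as $x\notin\mu(Y)$ for $Y\in\mathcal A_1$.

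An idle arrow is never attacked by an idle arrow. Suppose otherwise, and let $S$ be the common support of the two arrows. They were chosen for sets $Y\in\mathcal A_{k+1}$ and $Y'\in\mathcal A_{k+2}$ with
$$\mu(Y)\cup\mu(Y')\subseteq S\subseteq Y\cap Y'.$$
By $(\mu\subseteq\supseteq)$, $\mu(Y)=\mu(Y')$. But $x$ belongs to exactly one of these two sets, a contradiction.

So the support of an arrow of level $2j-1$ has at least $j+1$ elements. Let $\alpha$ have level $2m-3$. Then $|S(\alpha)|\ge m$, and $S(\alpha)\subseteq Y$ for some $Y\in\mathcal A_{2m-3}$. Hence $S(\alpha)=Y$, and no other member of $\mathcal Y$ includes $S(\alpha)$. So no attacker of $\alpha$ is added.

(2) *Representation.* Let $t$ have level $k$ and be in $Y\in\mathcal Y$. Then $Y$ belongs to exactly one of $\mathcal A_k$ and $\mathcal A_{k+1}$. We show by downward induction that $t$ is valid in $Y$ iff $Y\in\mathcal A_k$.

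If $Y\in\mathcal A_k$, no attacker of $t$ is valid in $Y$, by the induction hypothesis. So $t$ is valid.

If $Y\in\mathcal A_{k+1}$, the attacker of $t$ chosen for $Y$ is in $Y$, and is valid by the induction hypothesis. So $t$ is not valid. Moreover, this attacker has its origin in $\mu(Y)$.

The case $k=0$ shows that the structure represents $\mu$, and the last observation gives (T2). Apply Lemma 4.1. $\Box$

### 4.4 Lower bounds

The next lemma forces long chains of attacks, whatever copies are used.

**Lemma 4.4.** Let a totally smooth structure of level $n$ represent $\mu$. Let $V\in\mathcal Y$, $G\subseteq V$, and $k\in\omega$. Suppose that every $R\subseteq\mu(V)-G$ with $|R|\le k$ is included in some $E\in\mathcal Y$ with $\mu(E)=G$.

(1) If $G\not\subseteq\mu(V)$, then $n\ge2k+1$.

(2) If $\mu(V)\not\subseteq G$, then $n\ge2k$.

**Proof.** Set $\mathcal E:=\{E\in\mathcal Y:\mu(E)=G\}$. We consider only objects $t$ with $S(t)\subseteq G\cup\mu(V)$. They are all in $V$. Call $|S(t)-G|$ the *weight* of $t$. An object of weight at most $k$ is in some member of $\mathcal E$.

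Say that $t$ has

- *type A* iff it is valid in some member of $\mathcal E$, and not in $V$;
- *type B* iff it is valid in $V$, and in no member of $\mathcal E$.

(a) *An object $t$ of type A has an attacker of type B whose weight is greater by at most 1.*

By (T2), $t$ has an attacker $\alpha$ valid in $V$ with origin in $\mu(V)$. If $\alpha$ is in some $E\in\mathcal E$, then so is $t$, and $t$ is valid in $E$ by Fact 2.1 (4). So $\alpha$ is not valid in $E$.

(b) *An object $t$ of type B and weight at most $k$ has an attacker of type A and the same weight.*

Take $E\in\mathcal E$ such that $t$ is in $E$. As $t$ is not valid in $E$, (T2) gives an attacker valid in $E$ with origin in $G$. This attacker is not valid in $V$, since $t$ is.

For (1), take $x\in G-\mu(V)$, and a copy of $x$ valid in some member of $\mathcal E$. It has type A and weight 0. Alternating (a) and (b), we obtain for each $j\le k$ an object of type A, level $2j$, and weight at most $j$. One more use of (a) gives level $2k+1$.

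For (2), take $x\in\mu(V)-G$, and a copy of $x$ valid in $V$. It has type B and weight 1. Alternating (b) and (a), we obtain for each $j\le k$ an object of type B, level $2j$, and weight at most $j+1$. $\Box$

**Proposition 4.5.** Let $\mathcal Y=\mathcal P(U)$, $g\in U$, and $F:=U-\{g\}$.

(1) If $|U|=m\ge2$ is finite, the least level of a totally smooth representation of $\mu_{F,\{g\}}$ is $2m-3$.

(2) Let $|U|=m\ge3$ be finite. Set $\mu'(X):=\{g\}$ if $g\in X\ne U$, and $\mu'(X):=X$ otherwise. The least level of a totally smooth representation of $\mu'$ is $2m-4$.

(3) If $U$ is infinite, the cumulative function $\mu_{F,\{g\}}$ has no totally smooth representation.

In particular, $(H_n)$ is strictly stronger than $(H_{n+1})$ for every $n\ge1$, even on finite power sets.

**Proof.** We use Lemma 4.4 with $V:=U$ and $G:=\{g\}$. For a proper subset $R$ of $F$, take $E:=R+g$.

(1) Lemma 4.4 (1) with $k=m-2$ gives the lower bound. Proposition 4.3 gives the upper bound.

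(2) As in Example 2.1, $\mu'$ is cumulative. Lemma 4.4 (2) with $k=m-2$ gives the lower bound.

For the upper bound, consider Construction 4.1. For $x=g$, we have $\mathcal A_1=\emptyset$, so no arrows are added.

For $x\ne g$, the members of $\mathcal A_1$ are the proper subsets of $U$ containing $x$ and $g$. So the support of an arrow of odd level is a proper subset of $U$ containing $g$. The only member of $\mathcal A_0$ containing $g$ is $U$, and $\mu'(U)=U$. Hence no arrow of even level is idle.

An arrow of level $2j$ therefore has at least $j+2$ elements in its support. At level $2m-4$ the support is $U$, and the construction stops. Apply Lemma 4.1.

(3) Lemma 4.4 (1) applies for every $k$.

The last statement follows from (1), (2), and Proposition 4.2. $\Box$

**Remark 4.6.** Validity can also be defined when the levels are unbounded, provided there is no infinite chain in which each arrow attacks the previous one. Such structures do not help in (3). Fact 2.1 (4) still holds by well-founded induction, and steps (a) and (b) then produce an infinite chain.

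### 4.5 No characterization of bounded size

At level 1, the condition $(H_1)$ reduces to two short conditions if the domain is closed under finite unions [GS08f, Sections 4.2 and 5.1]. Without this closure, there is no characterization of fixed size ([GS08f, Section 4.2.2.3], see also [GS08a]). We show that, from level 2 on, no closure property helps.

A *condition of size $\lambda$* is a statement "for all $X_i\in\mathcal Y$, $i<\lambda$: $\Phi$", where the truth of $\Phi$ depends only on $U$, the $X_i$, and the $\mu(X_i)$.

**Proposition 4.7.** Let $\lambda$ be a cardinal and $n\ge2$. No family of conditions of size $\lambda$ characterizes the functions on power sets which have a totally smooth representation of level $n$. The same holds for representation at some finite level.

**Proof.** Let $\kappa>\lambda$ be an infinite regular cardinal, $|U|=\kappa$, and $g\in U$. For $D\subseteq U$ with $g\in D$, define on $\mathcal P(U)$
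$$\nu(X):=\begin{cases}\{g\}&\text{if }g\in X,\ |X|<\kappa,\\ X-\{g\}&\text{otherwise,}\end{cases}\qquad
\nu_D(X):=\begin{cases}\{g\}&\text{if }g\in X\subseteq D,\\ X-\{g\}&\text{otherwise.}\end{cases}$$

(1) *$\nu$ has no totally smooth representation.* Lemma 4.4 (1) applies with $V=U$, $G=\{g\}$, and every $k$.

(2) *Each $\nu_D$ has one of level 2.* Take one point for each element of $U$, and the following arrows:

- $z\to g$ for $z\notin D$;
- $\alpha_y:g\to y$ for $y\ne g$;
- $z\to\alpha_y$ for $z\notin D$ and $y\neq g$.

The point $g$ is valid in $X$ iff $g\in X\subseteq D$. The arrow $\alpha_y$ is valid in $X$ iff $g,y\in X\subseteq D$. So the structure represents $\nu_D$. Every arrow valid in $X$ has its origin in $\nu_D(X)$, so (T2) holds. Apply Lemma 4.1.

(3) Given sets $X_i$, $i<\lambda$, let $D$ be the union of $\{g\}$ and of those $X_i$ which have size less than $\kappa$. By regularity, $|D|<\kappa$. So $\nu(X_i)=\nu_D(X_i)$ for all $i$.

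Thus every condition of size $\lambda$ which holds for all $\nu_D$ also holds for $\nu$. By (1) and (2), such conditions give no characterization. $\Box$

## 5 Translation to logic

Let $\mathcal L$ be a propositional language. Write $M(T)$ for the set of models of a theory $T$, and $Th(X)$ for the set of formulas true in all members of $X$. Let $\overline T$ be the classical closure of $T$, and $\overline{\overline T}$ its set of consequences in the logic at hand.

The domain now consists of all sets $M(T)$. A structure $\mathcal X$ *defines* the logic $\overline{\overline T}:=Th(\mu_{\mathcal X}(M(T)))$.

We call a logic *cumulative* iff it satisfies:

- $(LLE)$: $\overline T=\overline{T'}\Rightarrow\overline{\overline T}=\overline{\overline{T'}}$.
- $(CCL)$: $\overline{\overline T}$ is classically closed.
- $(SC)$: $T\subseteq\overline{\overline T}$.
- $(CP)$: $\overline{\overline T}$ is consistent whenever $T$ is.
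- $(CUM)$: $T\subseteq\overline{T'}\subseteq\overline{\overline T}\Rightarrow\overline{\overline T}=\overline{\overline{T'}}$.

We use the following correspondence from [GS08f, Section 2.3]. For a cumulative logic, $\mu(M(T)):=M(\overline{\overline T})$ is well defined and satisfies $(\mu\subseteq)$, $(\mu\emptyset)$, and $(\mu CUM)$, and $\overline{\overline T}=Th(\mu(M(T)))$. Conversely, if $\mu$ satisfies $(\mu\subseteq)$ and $(\mu CUM)$, then $\overline{\overline T}:=Th(\mu(M(T)))$ satisfies $(LLE)$, $(CCL)$, $(SC)$, and $(CUM)$. It satisfies $(CP)$ if $(\mu\emptyset)$ holds.

**Proposition 5.1.**

(1) A logic satisfying $(CP)$ is cumulative iff it is defined by an essentially smooth structure of level 2.

(2) If $\mathcal L$ has $k\ge1$ variables, every cumulative logic is defined by a totally smooth structure of level $2^{k+1}-3$. No smaller level suffices for all of them.

(3) If $\mathcal L$ has infinitely many variables, some cumulative logic is defined by no totally smooth structure. This remains true if agreement and smoothness are required only for single formulas as premises.

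**Proof.** The domain is closed under intersections, so the function associated with a cumulative logic is cumulative.

(1) This follows from the correspondence and Proposition 3.2.

(2) There are $2^k$ models, and all model sets are definable. Apply Propositions 4.3 and 4.5 (1).

(3) Fix a variable $p$, and set $F:=M(p)$, $G:=M(\neg p)$, $U:=F\cup G$. The logic $\overline{\overline T}:=Th(\mu_{F,G}(M(T)))$ is cumulative.

Let $\mathcal Y$ consist of the sets $M(\phi)$ for formulas $\phi$. Suppose $\mathcal X$ is totally smooth for $\mathcal Y$, and $Th(\mu_{\mathcal X}(X))=Th(\mu_{F,G}(X))$ for all $X\in\mathcal Y$. We do not assume that the sets $\mu_{\mathcal X}(X)$ are definable.

We have $\mu_{\mathcal X}(U)\subseteq F$. For every $E\in\mathcal Y$ with $G\subseteq E\ne U$, we have $\emptyset\ne\mu_{\mathcal X}(E)\subseteq G$. By Fact 2.1, $\mu_{\mathcal X}$ satisfies $(\mu\subseteq\supseteq)$. So all these $\mu_{\mathcal X}(E)$ are one and the same set $G'$, and $G'\not\subseteq\mu_{\mathcal X}(U)$.

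Let $R\subseteq F$ be finite. Choose $r$ variables different from $p$, with $2^r>|R|$. Some complete conjunction $\psi$ of literals in these variables is false in all members of $R$. Then $E:=M(\neg p\vee\neg\psi)$ includes $G\cup R$, and $E\ne U$.

Thus Lemma 4.4 (1) applies to $\mu_{\mathcal X}$, $U$, and $G'$, for every $k$. This contradicts finiteness of the level. $\Box$
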